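\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Strong asymptotics of $\sigma$-orthogonal polynomials]
{Strong asymptotics of $\sigma$-orthogonal polynomials with unequal multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Szeg\H{o}'s theorem to the minimizers of $\int\prod_k|t-x_k|^{m_k}d\mu(t)$, where the multiplicities $m_k\geq 2$ are prescribed, bounded, and otherwise arbitrary. Their zeros are the nodes of the Chakalov--Popoviciu quadrature formulas. Strong asymptotics holds for every Szeg\H{o} measure on an interval, and the multiplicities enter through a conformal map onto a comb domain. For measures with almost everywhere positive density we obtain relative asymptotics and the local behavior of the nodes and Cotes numbers. We also show that Rakhmanov's ratio theorem fails in this setting.
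\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Put $\Delta=[-1,1]$, $d\omega(t)=dt/(\pi\sqrt{1-t^2})$, and $\varphi(z)=z+\sqrt{z^2-1}$, where the root behaves like $z$ at infinity. Consider a finite positive measure $d\mu=w\,d\omega+d\mu_{\rm sing}$ on $\Delta$ with infinite support, and its monic orthogonal polynomials $Q_n$. When
\begin{equation}\label{szego}
\int\log w\,d\omega>-\infty,
\end{equation}
Szeg\H{o}'s theorem \cite[Chapter XII]{Sz} gives, locally uniformly in $\overline{\C}\setminus\Delta$,
\begin{equation}\label{classical}
\lim_{n\to\infty}\frac{Q_n(z)^2}{\|Q_n\|^2_{L^2(\mu)}\,\varphi(z)^{2n}}=\frac12\,S(w;z),\qquad
S(w;z):=\exp\left(-\sqrt{z^2-1}\int\frac{\log w(t)}{z-t}\,d\omega(t)\right).
\end{equation}
Part of this survives if we only know that $w>0$ a.e. In that case $\|Q_{n+1}\|^2/\|Q_n\|^2\to1/4$ by Rakhmanov's theorem \cite{Rak}. Moreover, $Q_n^2\,d\mu/\|Q_n\|^2$ tends to $\omega$, and there is relative asymptotics under multiplicative perturbations of $\mu$; see M\'at\'e, Nevai, and Totik \cite{MNT1,MNT2}.

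The zeros of $Q_n$ are the Gaussian nodes of $\mu$. P. Tur\'an \cite{Tu1} introduced Gaussian formulas that use derivatives, and L. Chakalov \cite{Ch} and T. Popoviciu \cite{Po} allowed the number of derivatives to depend on the node. Given a vector $\sigma=(m_1,\dots,m_n)$ of positive even integers with sum $N$, there is exactly one formula
\begin{equation}\label{quad}
\int F\,d\mu\approx\sum_{k=1}^n\sum_{j=0}^{m_k-2}\lambda_{k,j}\,F^{(j)}(x_k),\qquad x_1<\dots<x_n,
\end{equation}
which is exact for polynomials of degree less than $N$; see \cite{GO,BBD}. Its nodes solve the problem
\begin{equation}\label{extremal}
E_\sigma(\mu):=\min_{x_1\leq\dots\leq x_n}\int\prod_{k=1}^n|t-x_k|^{m_k}\,d\mu(t),
\end{equation}
and its error constant is $E_\sigma(\mu)/N!$. The polynomials with these zeros are called $\sigma$-orthogonal, or power orthogonal. Problem \eqref{extremal} has also been studied for real exponents \cite{SX}. The monograph \cite{Shi2} and the surveys \cite{Mi,MPS} describe the subject.

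If all the multiplicities are equal to $p$, then \eqref{extremal} is the $L^p$ extremal problem for monic polynomials, and much is known. S.~N. Bernstein \cite{Be} found the asymptotics of the minimum. D.~S. Lubinsky and E.~B. Saff \cite{LS} proved strong asymptotics off $\Delta$ under conditions stronger than \eqref{szego}, and A. Kro\'o and F. Peherstorfer \cite{KP} did so on $\Delta$ for smooth weights. Recent bounds on general sets appear in \cite{AZ}. Tur\'an asked for the asymptotics of the Cotes numbers $\lambda_{k,j}$ for the Chebyshev weight \cite[Problem 26]{Tu2}. This was answered by Y.~G. Shi \cite{Shi1}, and smooth weights were treated by Peherstorfer \cite{Pe}, again for equal multiplicities.

For general $\sigma$, to our knowledge, no analogue of \eqref{classical} has been available, even for $\mu=\omega$. The admissible functions in \eqref{extremal} no longer come from an affine space of polynomials, there is no recurrence relation, and there is no explicit solution to compare with. Here we obtain such an analogue for arbitrary bounded multiplicities, assuming only \eqref{szego}.

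\subsection{Prescribed multiplicities and comb domains}
Fix $M\geq2$. From now on $\sigma=(m_1,\dots,m_n)$ has real entries in $[2,M]$, and $N=m_1+\dots+m_n$. The minimizer in \eqref{extremal} is unique and satisfies $-1<x_1<\dots<x_n<1$ (Lemma \ref{basic}). We attach to each zero its multiplicity and write
\[
\Pi_\sigma(\mu;z):=\prod_{k=1}^n(z-x_k)^{m_k},\qquad P_\sigma:=|\Pi_\sigma(\mu;\cdot)|,\qquad d\nu_\sigma:=\frac{P_\sigma\,d\mu}{E_\sigma(\mu)}.
\]
Powers are positive for $z>1$, so $\Pi_\sigma/\varphi^N$ is holomorphic in $\overline{\C}\setminus\Delta$. If all $m_k=2$, then $\Pi_\sigma=Q_n^2$. Limits are taken along an arbitrary sequence $\Lambda$ of vectors $\sigma$ with $n\to\infty$. Thus they are uniform in the multiplicities.

Let $\M=[2,M]^{\Z}$, with the product topology. We extend $\sigma$ to an element of $\M$ by the rules $m_{1-k}=m_k$ and $m_{k+2n}=m_k$, and we denote its shifts by $\sigma^{[k]}:=(m_{k+j})_{j\in\Z}$. The upper half-plane is denoted by $\C_+$.

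\begin{definition}\label{comb}
Given $\m=(m_k)\in\M$, define $v_k$ by $v_0=0$ and $v_k-v_{k-1}=\pi m_k$, and put
\[
\Omega_\m:=\C\setminus\bigcup_{k\in\Z}\{s+iv:\ v_k<v<v_k+\pi,\ \ s\geq-\log\sin(v-v_k)\}.
\]
Let $W_\m$ map $\C_+$ conformally onto $\Omega_\m$, with $W_\m'(iy)\to i$ as $y\to\infty$. The $k$th boundary curve corresponds to an interval $(\xi_k(\m),\xi_{k+1}(\m))$, and we require $\xi_0(\m)=0$. On these intervals let $p_\m:=\Im(-1/W_\m')$, and set
\[
\gamma(\m):=-\frac1\pi\int_0^{\xi_1(\m)}\log p_\m(t)\,dt .
\]
\end{definition}

Theorem \ref{model} shows that these objects are well defined and that $\gamma$ is continuous on the compact space $\M$. We can now state the main result.

\begin{theorem}\label{strong}
Assume \eqref{szego}, and let $t_k=-\cos\big(\pi(m_1+\dots+m_k)/N\big)$. Then
\begin{equation}\label{main}
\frac{\Pi_\sigma(\mu;z)}{E_\sigma(\mu)\,\varphi(z)^N}
=(1+o(1))\,S(w;z)\exp\left(-\frac{\sqrt{z^2-1}}{N}\sum_{k=1}^n\frac{\gamma(\sigma^{[k]})}{z-t_k}\right),\qquad\sigma\in\Lambda,
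\end{equation}
locally uniformly in $\overline{\C}\setminus\Delta$. In particular,
\begin{equation}\label{norm}
2^NE_\sigma(\mu)=(1+o(1))\exp\left(\int\log w\,d\omega+\frac1N\sum_{k=1}^n\gamma(\sigma^{[k]})\right).
\end{equation}
If \eqref{szego} fails, then $2^NE_\sigma(\mu)\to0$.
\end{theorem}

Suppose that $\sigma_n=(m_1,\dots,m_n)$ are the sections of a fixed $\m\in\M$. Since $\gamma$ is uniformly continuous, $\sigma_n^{[k]}$ may be replaced above by the shift $\m^{[k]}$. Hence \eqref{szego} implies
\begin{equation}\label{ratio}
\lim_{n\to\infty}2^{m_{n+1}}E_{\sigma_{n+1}}(\mu)/E_{\sigma_n}(\mu)=1 .
\end{equation}
If $N^{-1}\sum_{k=1}^n\gamma(\m^{[k]})$ has a limit $\Gamma$, then $N^{-1}\sum_k\gamma(\m^{[k]})\delta_{t_k}\to\Gamma\omega$ weakly, and the left side of \eqref{main} converges to $e^{-\Gamma}S(w;z)$. This covers periodic sequences and, by the ergodic theorem, almost every realization of a stationary ergodic sequence. When two values $a,b$ alternate, we will see that
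\begin{equation}\label{beta}
e^{\Gamma}=\frac{2^{a+b}}{\pi}\,B\Big(\frac{a+1}2,\frac{b+1}2\Big).
\end{equation}
For $a=b=2$ we recover \eqref{classical}. The order of the multiplicities matters. If $2$ and $4$ alternate, then $2^NE_\sigma(\omega)\to4$. If $n/2$ twos are followed by $n/2$ fours, the limit is $72^{1/3}$.

The next two results do not require Szeg\H{o}'s condition.

\begin{theorem}\label{relative}
Assume that $w>0$ a.e. Let $u$ be a bounded real Borel function on $\Delta$ and $g=e^u$. Then $\int u\,d\nu_\sigma\to\int u\,d\omega$, and, locally uniformly in $\overline{\C}\setminus\Delta$,
\[
\lim_{\sigma\in\Lambda}\frac{E_\sigma(g\mu)}{E_\sigma(\mu)}=\frac1{S(g;\infty)},\qquad
\lim_{\sigma\in\Lambda}\frac{\Pi_\sigma(g\mu;z)}{\Pi_\sigma(\mu;z)}=\frac{S(g;z)}{S(g;\infty)}.
\]
\end{theorem}

We call $x$ a Lebesgue point of a measure $\mu$ if $0<\mu'(x)<\infty$ and the total variation of $d\mu-\mu'(x)\,dt$ on $[x-r,x+r]$ is $o(r)$. Almost every point with $\mu'(x)>0$ is of this kind.

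\begin{theorem}\label{local}
Assume that $w>0$ a.e., and let $x\in(-1,1)$ be a Lebesgue point of $\mu$. For large $n$ define $k$ by $x_k\leq x<x_{k+1}$, and put $\m=\sigma^{[k]}$ and $\delta=(x_{k+1}-x_k)/\xi_1(\m)$. Then
\[
x_{k+j}=x_k+\delta\,(\xi_j(\m)+o(1))\qquad\text{for each fixed }j\in\Z .
\]
If all the multiplicities are even integers, then $e^{W_\m}$ is meromorphic in $\C$ and
\[
\lambda_{k,j}=\frac{\pi\mu'(x)\,\delta^{j+1}}{j!}\Big(\Res_{\zeta=0}\,\zeta^je^{W_\m(\zeta)}+o(1)\Big),\qquad0\leq j\leq m_k-2 .
\]
As a function of $x$, the quantity $N\delta$ converges in measure to $\sqrt{1-x^2}$.
\end{theorem}

For $m_k\equiv2$ the first statement is the clock spacing of zeros, which is known under weaker hypotheses \cite{ELS}.

In view of Theorem \ref{relative}, one might expect \eqref{ratio} to hold whenever $w>0$ a.e., as it does for orthogonal polynomials. This is false.

\begin{theorem}\label{counter}
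There are a sequence $m_k\in\{2,4\}$ and a measure $\mu$ on $\Delta$ with $w>0$ a.e. such that
$\liminf_{n\to\infty}E_{\sigma_{n+1}}(\mu)/E_{\sigma_n}(\mu)=0$.
\end{theorem}

Our plan is to magnify the equations for the nodes, to prove compactness, and to show that the limiting equations have a single solution. Normal families and a uniqueness theorem were combined in this way by Lubinsky \cite{Lu} for reproducing kernels. The passage from local to global information uses the argument of a Herglotz function, in the spirit of Remling \cite{Re}. Comb domains are a classical tool in Chebyshev problems; see \cite{EY}. Section \ref{aux} carries out this plan, and Section \ref{proofs} deduces the four theorems.

\section{Auxiliary results}\label{aux}

In this section $c$ and $C$ are positive constants that depend only on $M$. Quotients such as $P_\sigma(t)/(t-x_k)^2$ are always extended by continuity. The first lemma is known \cite{BBD,SX}; we include the usual continuation argument.

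\begin{lemma}\label{basic}
Problem \eqref{extremal} has a unique minimizer. It is the only solution of
\begin{equation}\label{EL}
\int\frac{P(t)}{t-x_k}\,d\mu(t)=0,\quad1\leq k\leq n,\qquad P(t)=\prod_j|t-x_j|^{m_j},
\end{equation}
with $-1<x_1<\dots<x_n<1$. At this point the Jacobian matrix of \eqref{EL} is diagonal, with entries $-(m_k-1)\int P(t)(t-x_k)^{-2}d\mu(t)$.
\end{lemma}

\begin{proof}
The integral in \eqref{extremal} is a $C^2$ function of the nodes and tends to infinity with them, so a minimizer exists. Suppose that several nodes coincide at $y$. Move them to $y+\varepsilon e_k$, where the $e_k$ increase strictly and $\sum m_ke_k=0$. The integral changes by
$-\frac12\varepsilon^2\sum m_ke_k^2\int P(t)(t-y)^{-2}d\mu+o(\varepsilon^2)$,
which is impossible. So the nodes are distinct and \eqref{EL} holds, which forces $|x_k|<1$. Subtracting two of the equations gives
\begin{equation}\label{orth}
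\int\frac{P(t)\,d\mu(t)}{(t-x_j)(t-x_k)}=0,\qquad j\neq k.
\end{equation}
Hence the Jacobian has the stated form at every solution, and it is invertible.

Deform linearly first $\mu$ into $\omega$, and then $\sigma$ into $(2,\dots,2)$. The solutions stay in a compact part of the open simplex, because \eqref{EL} fails when $x_k=\pm1$ and \eqref{orth} fails when $x_j=x_k$. By the implicit function theorem their number is constant. At the end of the deformation, \eqref{EL} characterizes the Chebyshev polynomial, so this number is one.
\end{proof}

A Herglotz function is a holomorphic function $F$ in $\C_+$ with $\Im F\geq0$. It has a representation
\[
F(z)=a+b_Fz+\frac1\pi\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\tau(t),\qquad a\in\R,\quad b_F\geq0,
\]
and we call $\tau$ the measure of $F$. With $y=\Im z$, we have $F(z)=O((1+|z|^2)/y)$ and $|F'(z)|\leq\Im F(z)/y$. A family of Herglotz functions that is bounded at one point is normal, and convergence of the functions implies vague convergence of their measures.

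\begin{definition}\label{balanced}
Let $\alpha$ be a locally finite positive measure on $\R$ with $\alpha'>0$ a.e., let $\m\in\M$, and let $(\xi_k)_{k\in\Z}$ increase strictly from $-\infty$ to $+\infty$. A triple $(h,p,f)$ is an $\alpha$-balanced system, with nodes $\xi_k$ and multiplicities $m_k$, if:
\begin{itemize}
\item[i)] $h$ is a Herglotz function with measure $\pi\sum m_k\delta_{\xi_k}$;
\item[ii)] $p$ is a positive multiple of $\exp(-\Re\int_i^zh)$, extended continuously to $\R$;
\item[iii)] $f$ is a Herglotz function with measure $p\,d\alpha$, and $f(\xi_k+iy)\to0$ as $y\downarrow0$ for every $k$.
\end{itemize}
The intervals $I_k=[\xi_k,\xi_{k+1}]$ are the cells of the system.
\end{definition}

Near $\xi_k$ the function $p$ is $|z-\xi_k|^{m_k}$ times the exponential of a harmonic function. So iii) gives
\begin{equation}\label{frep}
\frac{f(z)}{z-\xi_k}=b_f+\frac1\pi\int\frac{p(t)\,d\alpha(t)}{(t-\xi_k)(t-z)},
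\end{equation}
and consequently
\begin{equation}\label{dk}
|f(\xi_k+iy)|\leq d_k\,y,\qquad d_k:=b_f+\frac1\pi\int\frac{p(t)}{(t-\xi_k)^2}\,d\alpha(t).
\end{equation}
Letting $z\to\xi_{k+1}$ vertically in \eqref{frep}, we obtain
\begin{equation}\label{half}
\pi b_f+\int_{\R\setminus I_k}q_k\,d\alpha=\int_{I_k}q_k\,d\alpha,\qquad q_k(z):=\frac{p(z)}{|(z-\xi_k)(z-\xi_{k+1})|}.
\end{equation}
For $a\in\R$ and $r,A,\beta>0$, the triple
\begin{equation}\label{rescale}
\big(r\,h(a+r\zeta),\ \beta\,p(a+r\zeta)/A,\ f(a+r\zeta)/A\big)
\end{equation}
is balanced for the measure $d\alpha(a+r\zeta)/(r\beta)$, and $d_k$ becomes $rd_k/A$. We call it a rescaling of $(h,p,f)$.

The solution of \eqref{extremal} produces a balanced system whenever $w>0$ a.e. Let $\alpha$ be the even $2\pi$-periodic measure whose restriction to a period is mapped onto $2\pi\mu$ by $t=-\cos\theta$. Then $\alpha'(\theta)=w(-\cos\theta)$. Write $x_k=-\cos\theta_k$ with $0<\theta_k<\pi$, and extend by $\theta_{1-k}=-\theta_k$ and $\theta_{k+2n}=\theta_k+2\pi$. Put
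\begin{gather*}
h_\sigma(z)=\sum_{k=1}^{2n}\frac{m_k}2\cot\frac{\theta_k-z}2,\qquad p_\sigma(z)=\frac{P_\sigma(-\cos z)}{E_\sigma(\mu)},\\
f_\sigma(z)=\frac1{2\pi}\int_{[0,2\pi)}\cot\frac{\theta-z}2\;p_\sigma(\theta)\,d\alpha(\theta)=\sin z\int\frac{d\nu_\sigma(t)}{t+\cos z}.
\end{gather*}
By \eqref{EL}, this system is $\alpha$-balanced with nodes $\theta_k$. Both $f_\sigma$ and $h_\sigma/N$ tend to $i$ as $\Im z\to\infty$. Summing over the periods in \eqref{dk} and using evenness gives $d_k=E_\sigma^{-1}\int(1-tx_k)P_\sigma(t)(t-x_k)^{-2}d\mu$. By \eqref{EL} again,
\begin{equation}\label{Dk}
d_k=(1-x_k^2)D_k,\qquad D_k:=\frac1{E_\sigma(\mu)}\int\frac{P_\sigma(t)}{(t-x_k)^2}\,d\mu(t),\qquad 1\leq k\leq n.
\end{equation}

We say that a sequence of balanced systems converges to a balanced system if $m_k$, $\xi_k$, and $d_k$ converge for every $k$, the functions $h$ and $f$ converge locally uniformly in $\C_+$, and $p$ converges locally uniformly in $\C_+\cup\R$.

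\begin{lemma}\label{compact}
Let $(h_j,p_j,f_j)$ be $\alpha_j$-balanced systems with $p_j(i)=1$. Assume that:
\begin{itemize}
\item[a)] $\alpha_j\to\alpha$ in total variation on bounded intervals, and $\alpha'>0$ a.e.;
\item[b)] the nodes of index $0$ are bounded and, for each $R$, the lengths of the cells that meet $[-R,R]$ are bounded independently of $j$;
\item[c)] some fixed open interval contains no node of any of the systems.
\end{itemize}
Then $h_j(i)$ is bounded. If $\alpha$ is Lebesgue measure, a subsequence converges to an $\alpha$-balanced system.
\end{lemma}

\begin{proof}
Suppose that $H_j=|h_j(i)|\to\infty$ along a subsequence. We may assume that $h_j/H_j\to h$, where $|h(i)|=1$. The functions $U_j=H_j^{-1}\log p_j$ converge locally uniformly in $\C_+$ to $U=-\Re\int_i^zh$. Since $\partial_yU_j=\Im h_j/H_j$, they are nondecreasing in $y$, so $U$ has upper semicontinuous boundary values $U(t)\in[-\infty,\infty)$. Moreover, $\int_{-R}^R(U_j(t+iy)-U_j(t))\,dt=O(y)$ as $y\downarrow0$, uniformly in $j$, and the same holds for $U$. Thus $U_j\to U$ in $L^1_{\rm loc}(\R)$. Let $u^*>-\infty$ be the essential supremum of $U$ on $\R$.

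Let $I$ be a compact interval, possibly a point, which is a limit of cells $I^j$ along a subsequence. We claim that
\begin{equation}\label{maxcell}
\max_IU\geq u^* .
\end{equation}
Let $q^j$ be the function in \eqref{half} associated with $I^j$. It is also nondecreasing in $y$, so $q^j(t)\leq p_j(t+iy)/y^2$. Letting $j\to\infty$ and then $y\downarrow0$, we get
\[
\limsup_j H_j^{-1}\log\int_{I^j}q^j\,d\alpha_j\leq\max_IU .
\]
On the other hand, if $u<u^*$, then $U>u$ on a bounded set $X$ of positive Lebesgue measure. By a) and the convergence in $L^1_{\rm loc}$, the $\alpha_j$-measure of $\{t\in X:U_j(t)>u\}$ stays away from zero. Hence $\liminf H_j^{-1}\log\int_\R q^j\,d\alpha_j\geq u$. By \eqref{half}, the integral over $\R$ is at most twice the integral over $I^j$. This proves \eqref{maxcell}, and in particular $u^*<\infty$.

Let $(a,b)$ be the largest open interval that contains the interval in c) and on which the measure of $h$ vanishes. There $U'=-h$, so $U$ is concave and $U\leq u^*$. Suppose that $b$ is finite. Then $U(b)=\lim_{t\uparrow b}U(t)$, by monotone convergence in the logarithmic potential. The number of nodes in any neighborhood of $b$ tends to infinity, so $\{b\}$ is a limit of cells, and $U(b)=u^*$ by \eqref{maxcell}. If $b=\infty$, then b) and \eqref{maxcell} show that $U=u^*$ at points arbitrarily far to the right. The same applies at $a$. Therefore $U$ attains its maximum at two different points of the closure of $(a,b)$, and by concavity it is constant between them. This gives $h\equiv0$, a contradiction.

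Thus $h_j(i)$ is bounded, and so is the number of nodes in each bounded interval. Now let $\alpha$ be Lebesgue measure. Using b), pass to a subsequence along which $h_j$, each node, and each multiplicity converge. The limit nodes tend to $\pm\infty$. After the poles in a bounded interval are subtracted, the functions $h_j$ continue across that interval and converge there. Hence $p_j$, and each function $q_k$, converge locally uniformly in $\C_+\cup\R$, and their limits are positive off the nodes.

No cell shrinks to a point, since the right side of \eqref{half} would tend to zero and the left side would not. The same identity bounds $b_{f_j}+\int p_j\,d\alpha_j/(1+t^2)$, and therefore it bounds each $d_k$. By \eqref{dk}, a further subsequence of $f_j$ converges to a Herglotz function that vanishes at the limit nodes. Its measure is $p\,dt$, where $p=\lim p_j$. Finally, in any balanced system
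\[
d_k=\Im f(\xi_k+i)+\frac1\pi\int\frac{p(t)}{(t-\xi_k)^2}\,\frac{d\alpha(t)}{1+(t-\xi_k)^2}.
\]
The tails of these integrals are uniformly small, and on bounded intervals the integrands converge boundedly almost everywhere. So $d_k$ converges to the right limit.
\end{proof}

We next classify the possible limits.

\begin{theorem}\label{model}
For every $\m\in\M$ there is exactly one system $(h_\m,p_\m,f_\m)$, balanced for Lebesgue measure and with multiplicities $\m$, such that $\xi_0=0$ and $h_\m(iy)\to i$, $f_\m(iy)\to i$ as $y\to\infty$. We call it the standard system. Moreover:
\begin{itemize}
\item[a)] every system balanced for Lebesgue measure is a rescaling of a standard one;
\item[b)] in a standard system $d_k=1/(m_k-1)$, and
\begin{equation}\label{decay}
|f_\m(z)-i|+|h_\m(z)-i|\leq C/\Im z,\qquad\Im z\geq C;
\end{equation}
\item[c)] the map $W_\m$ of Definition \ref{comb} exists, is unique, and satisfies $W_\m'=-1/f_\m$; the points $\xi_k(\m)$ and the function $p_\m$ defined there are those of the standard system;
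\item[d)] the standard system depends continuously on $\m$, and so does $\gamma(\m)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(h,p,f)$ be balanced for Lebesgue measure, with multiplicities $\m$.

\emph{Step 1: a differential equation.} The function $f$ continues analytically across the interior of each cell, where $\Im f=p$ and $p'=-hp$. So $D=f'+hf$ is real there. Since $m_k\geq2$, both $p'$ and $p(t)/(t-\xi_k)$ are Lipschitz near $\xi_k$. It follows that $f'$ and $f(z)/(z-\xi_k)$ are continuous at $\xi_k$ in the closed half-plane, with common value $d_k>0$. Thus $D$ is continuous in $\C_+\cup\R$, it extends by reflection to an entire function, and
\[
D(\xi_k)=-(m_k-1)\,d_k<0,\qquad k\in\Z .
\]
We have $D(z)=O((1+|z|)^4/y^2)$. On the circle $|z|=R$ we have $|z^2-R^2|=2R|y|$, so $(z^2-R^2)^2D(z)=O(R^6)$ there. By the maximum principle $D=O(R^2)$ for $|z|\leq R/2$. Hence $D$ is a polynomial of degree at most two. Its coefficient of $z^2$ is $\lim D(iy)/(iy)^2=b_hb_f\geq0$. As $D$ is negative at points tending to both $+\infty$ and $-\infty$, it is constant:
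\begin{equation}\label{ode}
f'+hf=-\kappa_0,\qquad \kappa_0=(m_k-1)\,d_k>0 .
\end{equation}

\emph{Step 2: a univalent map.} Let $W=\log f+\int h$, with the additive constant chosen so that $\Re W=\log(|f|/p)$ and $\Im W=\arg f$ on $I_0$. By \eqref{ode}, $W'=-\kappa_0/f$, so $\Im W'>0$ in $\C_+$ and inside the cells. The imaginary part of $\int h$ is constant on each cell and jumps by $\pi m_k$ at $\xi_k$. Therefore, inside $I_k$,
\[
\Im W=v_k+\arg f,\qquad\Re W=-\log\sin(\arg f),
\]
and $\arg f$ increases from $0$ to $\pi$. Also, $\Re W(z)\to+\infty$ as $z$ tends to a node. Write $\Omega=\Omega_\m=\{s+iv:s<\psi(v)\}$, where $\psi$ takes values in $[0,\infty]$.

For each $y>0$ the function $x\mapsto\Im W(x+iy)$ increases strictly. It maps $\R$ onto $\R$, because $\arg f$ is bounded and $\Im h(\cdot+iy)$ has infinite integral on both half-lines. So each level set $\{\Im W=v\}$ is a curve $x(y)+iy$, $y>0$. Along it
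\[
\frac d{dy}\Re W=-\frac{|W'|^2}{\Im W'}<0 .
\]
Let $y\downarrow0$. If $v_k<v<v_k+\pi$, monotonicity shows that $x(y)$ tends to the point of $I_k$ at which $\Im W=v$. If $v_{k-1}+\pi\leq v\leq v_k$, it tends to $\xi_k$. In both cases $\Re W\to\psi(v)$. Thus $W$ maps $\C_+$ injectively into $\Omega$, and it is onto provided that $\Re W\to-\infty$ along each level curve as $y\to\infty$.

\emph{Step 3: a comparison function.} Put $s_-=\max(-s,0)$. We construct a positive harmonic function $Y$ in $\Omega$ that vanishes at the finite boundary points and satisfies
\begin{equation}\label{martin}
s_-\leq Y(s+iv)\leq s_-+C .
\end{equation}
Let $\chi$ be the harmonic measure of the line $s=-1$ in $\Omega\cap\{s>-1\}$. Then $\chi\geq s_-$. The complement of $\Omega$ contains the rays $\{s\geq0,\ v=v_k+\pi/2\}$. Comparing with a half-plane slit along one ray, we see that $1-\chi$ exceeds an absolute positive constant at the points $-1/2+i(v_k+\pi/2)$. Consecutive points are at most $\pi M$ apart. Harnack's inequality in the strip $-1<s<0$ and the maximum principle give $B=B(M)>1$ such that $\chi\leq1-1/B$ for $s\geq-1/2$. Define
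\[
V=\begin{cases}B-1-s,&s\leq-1,\\ \min(B-1-s,\,B\chi),&-1<s<0,\\ B\chi,&s\geq0 .\end{cases}
\]
Note that $V=B\chi$ for $s\geq-1/2$. So $V$ is continuous and superharmonic in $\Omega$, it vanishes on $\partial\Omega$, and $s_-\leq V\leq s_-+B$. We take for $Y$ the least harmonic majorant of the subharmonic function $s_-$.

\emph{Step 4: normalization and uniqueness.} The function $Y\circ W$ is positive and harmonic in $\C_+$. It vanishes inside the cells and is bounded near the nodes. Hence $Y(W(z))=\kappa_1\Im z$ with $\kappa_1>0$. By \eqref{martin}, $\Re W\to-\infty$ as $\Im z\to\infty$, so $W(\C_+)=\Omega$.

After a rescaling with $\beta=1$, we may assume that $\kappa_0=\kappa_1=1$ and $\xi_0=0$. Then $Y=\Im W^{-1}$. In the half-plane $s<0$ the harmonic function $Y+s$ is bounded by $C$, so $(W^{-1})'=-i+O(1/|s|)$. For large $\Im z$, \eqref{martin} gives $-\Re W(z)\geq\Im z-C$. Since $f=-1/W'$ and $h=-1/f-f'/f$, we obtain \eqref{decay}. So the rescaled system is standard. A rescaling with $\beta=1$ multiplies the limits of $h(iy)$ and $f(iy)$ by $r$ and $1/A$. Therefore every standard system has $\kappa_0=\kappa_1=1$. This proves a) and b).

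The function $Y$ depends only on $\m$. It determines $W^{-1}$ up to a real constant, which is fixed by $\xi_0=0$. So $f$, $h$, and $p$ are unique.

Any conformal map of $\C_+$ onto $\Omega$ is $W\circ T$, where $T$ is an automorphism of $\C_+$. If its derivative at $iy$ tends to $i$, then its real part tends to $-\infty$. As $\Re W$ is bounded below near each real point, $T$ fixes $\infty$, and then $T$ is a translation. This proves c), once existence is known.

\emph{Step 5: existence and continuity.} By \eqref{decay}, there is $y_0=y_0(M)$ such that $1/2\leq\Im h\leq3/2$ for $\Im z\geq y_0$ in every standard system. If a cell has midpoint $t$ and length $2R\geq2y_0$, comparison of the Poisson kernels gives $\Im h(t+iy_0)\leq(2y_0/R)\Im h(t+iR)$. Hence $R\leq6y_0$. The number of nodes in $[0,1]$ is bounded as well.

So every sequence of standard systems has a subsequence to which Lemma \ref{compact} applies, after $p$ and $f$ are divided by $p(i)$. The limit of $f/p(i)$ is not zero, so by \eqref{decay} the numbers $p(i)$ stay away from $0$ and $\infty$. Thus a subsequence of the standard systems converges. Its limit satisfies \eqref{decay} and is standard.

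It follows that the set of $\m$ admitting a standard system is closed and, by uniqueness, that the system is continuous on this set. For $\mu=\omega$ the measure $\alpha$ is Lebesgue measure, and
\begin{equation}\label{exact}
(h_\sigma/N,\ p_\sigma,\ f_\sigma)(\theta_k+\zeta/N)\quad\text{is the standard system of }\sigma^{[k]}.
\end{equation}
The sequences $\sigma^{[k]}$ are dense in $\M$, so the set is all of $\M$. Finally, on $[0,\xi_1]$ the function $\log p_\m(t)-m_0\log t-m_1\log(\xi_1-t)$ is jointly continuous in $(\m,t)$, as in the proof of Lemma \ref{compact}. Hence $\gamma$ is continuous.
\end{proof}

If $a$ and $b$ alternate, then $p_\m(t)$ is the multiple of $|\sin\frac t{a+b}|^a|\cos\frac t{a+b}|^b$ with mean value one. Indeed, this function is even about each node, so the periodic Herglotz function with this density and with limit $i$ vanishes at the nodes. The number $\Gamma$ is the mean value of $-\log p_\m$, which gives \eqref{beta}.

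For the rest of the section we assume that $w>0$ a.e., and we return to $(h_\sigma,p_\sigma,f_\sigma)$, whose cells are $I_k=[\theta_k,\theta_{k+1}]$. Put
\[
r_k=\frac{|I_k|}{\xi_1(\sigma^{[k]})},\qquad A_k=\frac{\Im f_\sigma(\theta_k+ir_k)}{\Im f_{\sigma^{[k]}}(i)},\qquad
\widehat p_\sigma(\theta)=p_{\sigma^{[k]}}\Big(\frac{\theta-\theta_k}{r_k}\Big),\quad\theta\in I_k .
\]
Since $\M$ is compact, Theorem \ref{model} and the end of its proof give $c\leq\xi_1(\m)\leq C$ and
\begin{equation}\label{phat}
\widehat p_\sigma\leq C,\qquad\int_{I_k}(\log\widehat p_\sigma)^2\,d\theta\leq C|I_k|,\qquad\int_{I_k}\log\widehat p_\sigma\,d\theta=-\pi r_k\,\gamma(\sigma^{[k]}).
\end{equation}

\begin{lemma}\label{blowup}
We have $\max_k|I_k|\to0$. Let $\theta$ be a Lebesgue point of $\alpha$, and define $k$ by $\theta_k\leq\theta<\theta_{k+1}$. Rescale $(h_\sigma,p_\sigma,f_\sigma)$ as in \eqref{rescale} with $a=\theta_k$, $r=r_k$, $A=A_k$, $\beta=\alpha'(\theta)$, and give the index $0$ to the node at the origin. Along any subsequence for which $\sigma^{[k]}\to\m$, the rescaled systems converge to the standard system of $\m$.
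\end{lemma}

\begin{proof}
If the first statement failed, a fixed interval would be free of nodes along a subsequence. Lemma \ref{compact} with $\alpha_j=\alpha$ would bound $h_\sigma(i)$, whereas $\Im h_\sigma(i)\geq cN$.

Choose a cell $J$ that maximizes $|J|-\dist(\theta,J)$, and put $\ell=|J|$. Then $\ell\to0$ and $\dist(\theta,J)\leq\ell$, and every cell $I$ satisfies $|I|\leq\ell+\dist(\theta,I)$. Rescale with $a=\theta$, $r=\ell$, $\beta=\alpha'(\theta)$, and with $A$ chosen so that $p(i)=1$. The rescaled measures tend to Lebesgue measure in total variation on bounded intervals, and condition b) of Lemma \ref{compact} holds. The cell $J$ becomes a unit interval inside $[-2,2]$, so c) holds along a subsequence.

Thus every subsequence has a further one that converges. By Theorem \ref{model}, the limit is a rescaling of the standard system of $\m$. The definitions of $r_k$ and $A_k$ undo exactly this rescaling.
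\end{proof}

\begin{lemma}\label{global}
The following hold along $\Lambda$:
\begin{itemize}
\item[a)] the measures $p_\sigma\,d\alpha$ and $\frac\pi N\sum m_k\delta_{\theta_k}$ tend vaguely to Lebesgue measure;
\item[b)] the total variation of $p_\sigma\,d\alpha-\widehat p_\sigma\,d\theta$ on a period tends to zero;
\item[c)] $\displaystyle\sum_{k=1}^{2n}\Big(\Big|r_k-\frac1N\Big|+\Big|\frac1{(m_k-1)d_k}-\frac1N\Big|\Big)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $\R/2\pi\Z$ and regard $r=r_k$ and $A=A_k$ as step functions of $\theta$. Let $F$ be one of $f_\sigma$, $-1/f_\sigma$, $h_\sigma/N$, $-N/h_\sigma$. It is a periodic Herglotz function with limit $i$ at $i\infty$. So $\Im F$ has mean value one on every horizontal line, and the Hardy--Littlewood inequality gives
\[
|\{\theta:\ \sup_{y>0}\Im F(\theta+iy)>K\}|\leq C/K .
\]
By Lemma \ref{blowup}, for almost every $\theta$ and all sufficiently large $n$ we have
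\[
\Im\frac{h_\sigma(\theta+ir)}N\geq\frac c{Nr},\qquad\Im\frac{-N}{h_\sigma(\theta+ir)}\geq cNr .
\]
Hence $1/K\leq Nr\leq K$ outside a set of measure at most $C/K+o(1)$.

Fix a large $K$ and let $z=\theta+iK^2/N$. Where $1/K\leq Nr\leq K$, the point $(z-\theta_k)/r$ has bounded real part, and its imaginary part lies in $[K,K^3]$. By Lemma \ref{blowup} and \eqref{decay},
\begin{equation}\label{height}
|f_\sigma(z)/A-i|+|r\,h_\sigma(z)-i|\leq C/K
\end{equation}
outside a set of measure at most $C/K+o(1)$. Since $0<\arg F<\pi$, it follows that $\int(\arg F(z)-\pi/2)^2d\theta\leq C/K+o(1)$. Now $\log(F/i)$ is a holomorphic function of $e^{iz}$ that vanishes at the origin, so its real and imaginary parts have the same $L^2$ norm. Thus $\int(\log|F(z)|)^2\,d\theta\leq C/K+o(1)$. Comparing with \eqref{height} and letting $K\to\infty$, we find that
\begin{equation}\label{inmeasure}
A\to1\quad\text{and}\quad Nr\to1\quad\text{in measure.}
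\end{equation}

Apply Lemma \ref{blowup} and \eqref{decay} once more. For each fixed large $L$, they now give $|F(\theta+iL/N)-i|\leq C/L$ outside a set of measure $o(1)$. Because $\Im F$ is positive and has mean value one,
\begin{equation}\label{L1}
\limsup_{\sigma\in\Lambda}\int_0^{2\pi}|\Im F(\theta+iL/N)-1|\,d\theta\leq C/L .
\end{equation}
As $L$ is arbitrary, the measure $\tau_F$ of $F$ tends to Lebesgue measure. This proves a).

Let $X$ be a union of $o(N)$ intervals of length $1/N$, and let $X'$ be its $L/N$-neighborhood. Then $|X'|\to0$ and $\tau_F(X)\leq2\int_{X'}\Im F(\theta+iL/N)\,d\theta$. So \eqref{L1} also gives
\begin{equation}\label{small}
\tau_F(X)\to0 .
\end{equation}

By Lemma \ref{blowup}, Theorem \ref{model} b), and \eqref{inmeasure}, there are $\varepsilon_\sigma\to0$ such that the cells with the following properties have total length $2\pi-o(1)$:
\begin{gather*}
|Nr_k-1|\leq\varepsilon_\sigma,\qquad\Big|\frac N{(m_k-1)d_k}-1\Big|\leq\varepsilon_\sigma,\qquad|I_{k\pm1}|\geq\frac cN,\\
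|p_\sigma\,d\alpha-\widehat p_\sigma\,d\theta|(I_k)\leq\varepsilon_\sigma|I_k| .
\end{gather*}
These cells contribute $O(\varepsilon_\sigma)$ to the quantities in b) and c). Call the other cells bad. Every maximal run of bad cells has length at least $c/N$, so their union is contained in a set $X$ as above. The measure of $h_\sigma/N$ has mass $\pi m_k/N$ at $\theta_k$. By \eqref{dk}, the measure of $-1/f_\sigma$ has mass at least $\pi/d_k$ there. Hence \eqref{small} yields
\[
\sum_{I_k\ \rm bad}\Big(|I_k|+\int_{I_k}p_\sigma\,d\alpha+\frac1N+\frac1{d_k}\Big)\to0 .
\]
Together with $\widehat p_\sigma\leq C$, this proves b) and c).
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We begin with the relative asymptotics, which is needed for Theorem \ref{strong}.

\begin{proof}[\textbf{Proof of Theorem \ref{relative}}]
By Lemma \ref{global} a) and b), the uniformly bounded functions $\widehat p_\sigma$ tend to $1$ in the weak-star topology of $L^\infty$. Using b) again, we get
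\begin{equation}\label{weak}
\int u\,d\nu_\sigma\to\int u\,d\omega\qquad\text{for every bounded Borel function }u .
\end{equation}

Consider the measures $\mu_s=e^{su}\mu$, $0\leq s\leq1$. All of Section \ref{aux} applies to each of them. Below, $x_k$, $D_k$, and $\nu_\sigma$ refer to $\mu_s$. By Lemma \ref{basic} the nodes are $C^1$ functions of $s$, and
\[
\frac{dx_k}{ds}=\frac1{(m_k-1)D_k}\int\frac{u(t)\,d\nu_\sigma(t)}{t-x_k},\qquad\frac d{ds}\log E_\sigma(\mu_s)=\int u\,d\nu_\sigma .
\]
Integrating the second identity and using \eqref{weak} and bounded convergence, we obtain the limit of $E_\sigma(g\mu)/E_\sigma(\mu)$. The first identity gives
\[
\frac d{ds}\log\Pi_\sigma(\mu_s;z)=L_\sigma(u;z):=-\sum_{k=1}^n\frac{m_k}{(m_k-1)D_k}\,\frac1{z-x_k}\int\frac{u(t)\,d\nu_\sigma(t)}{t-x_k}.
\]

Fix $s$ and regard $L_\sigma$ as a linear functional of a variable function $v$. By \eqref{orth}, the functions $1/(t-x_k)$ are orthogonal in $L^2(\nu_\sigma)$, and their squared norms are at most $D_k$. Bessel's inequality gives
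\[
\sum_k\frac1{D_k}\Big|\int\frac{v(t)\,d\nu_\sigma(t)}{t-x_k}\Big|^2\leq\|v\|^2_{L^2(\nu_\sigma)} .
\]
For $v(t)=t$ each integral equals one, so $\sum1/D_k\leq1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bessel}
|L_\sigma(v;z)|\leq2\,\|v\|_{L^2(\nu_\sigma)}/\dist(z,\Delta).
\end{equation}
We claim that, for every bounded Borel function $v$,
\begin{equation}\label{Llimit}
L_\sigma(v;z)\to\int v\,d\omega-\sqrt{z^2-1}\int\frac{v(t)\,d\omega(t)}{z-t}.
\end{equation}
For constants both sides vanish. Let $T_j$ and $U_j$ be the Chebyshev polynomials of the first and second kind, and take $v=T_j$ with $j\geq1$. By \eqref{EL} and \eqref{weak},
\[
\int\frac{T_j(t)\,d\nu_\sigma(t)}{t-x_k}=\int\frac{T_j(t)-T_j(x_k)}{t-x_k}\,d\nu_\sigma(t)=U_{j-1}(x_k)+o(1),
\]
uniformly in $k$. By \eqref{Dk} and Lemma \ref{global} a) and c), the measures $\sum_k\frac{m_k}{(m_k-1)D_k}\delta_{x_k}$ tend weakly to $(1-t^2)\,d\omega$. Hence
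\[
L_\sigma(T_j;z)\to-\int\frac{(1-t^2)\,U_{j-1}(t)}{z-t}\,d\omega(t)=-\varphi(z)^{-j},
\]
which is the right side of \eqref{Llimit} for $v=T_j$. For general $v$, choose a polynomial $q$ close to $v$ in $L^2(\omega)$. By \eqref{weak}, $\|v-q\|_{L^2(\nu_\sigma)}\to\|v-q\|_{L^2(\omega)}$. So \eqref{Llimit} follows from \eqref{bessel}.

For $v=u$ the right side of \eqref{Llimit} is $\log(S(g;z)/S(g;\infty))$. We integrate in $s$, using \eqref{bessel} for domination. The same bound and Vitali's theorem make the convergence locally uniform.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
Suppose first that $w>0$ a.e. Lemma \ref{global} a) implies $\max_k|x_k-t_k|\to0$. By \eqref{phat} and Lemma \ref{global} c), every continuous function $\Phi$ on $\Delta$ satisfies
\begin{equation}\label{riemann}
\frac1\pi\int_0^\pi\Phi(-\cos\theta)\log\widehat p_\sigma(\theta)\,d\theta=-\frac1N\sum_{k=1}^n\gamma(\sigma^{[k]})\,\Phi(t_k)+o(1).
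\end{equation}
For $x\in\Delta$ the function $(z-x)/\varphi(z)$ is outer, with boundary modulus $|t-x|$. Therefore
\begin{equation}\label{outer}
\frac{\Pi_\sigma(\mu;z)}{E_\sigma(\mu)\,\varphi(z)^N}=\exp\left(\frac{\sqrt{z^2-1}}\pi\int_0^\pi\frac{\log p_\sigma(\theta)}{z+\cos\theta}\,d\theta\right).
\end{equation}
For $\mu=\omega$ we have $p_\sigma=\widehat p_\sigma$ on $\R$, by \eqref{exact}. Taking $z=\infty$ in \eqref{outer} and $\Phi=1$ in \eqref{riemann}, we obtain
\begin{equation}\label{reference}
\log\big(2^NE_\sigma(\omega)\big)=\frac1N\sum_{k=1}^n\gamma(\sigma^{[k]})+o(1),\qquad|\Pi_\sigma(\omega;t)|\leq CE_\sigma(\omega),\quad t\in\Delta .
\end{equation}

Next we show that, for every $\mu$,
\begin{equation}\label{upper}
\limsup_{\sigma\in\Lambda}E_\sigma(\mu)/E_\sigma(\omega)\leq\exp\int\log w\,d\omega .
\end{equation}
Since $E_\sigma$ increases with the measure, we may replace $\mu$ by $\mu+\varepsilon\omega$ and let $\varepsilon\downarrow0$ at the end. So assume that $w$ is bounded below. Let $Z$ be a Borel set of Lebesgue measure zero that carries $\mu_{\rm sing}$. Put $g=1/\min(w,K)$ off $Z$ and $g=1/K$ on $Z$. Then $\log g$ is bounded and $g\mu\leq\omega+\mu/K$. Using the nodes of $\omega$ as competitors, we get from \eqref{reference}
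\[
E_\sigma(g\mu)\leq E_\sigma(\omega)\,\big(1+C\mu(\Delta)/K\big).
\]
By Theorem \ref{relative}, $E_\sigma(\mu)/E_\sigma(g\mu)\to\exp\int\log\min(w,K)\,d\omega$. Letting $K\to\infty$ proves \eqref{upper}. As $\gamma$ is bounded, this also proves the last assertion of the theorem.

Now assume \eqref{szego}, and let $\rho_\sigma=p_\sigma\alpha'$. For $\eta>0$ we have
\[
\log^+\frac{\rho_\sigma}{\widehat p_\sigma}\leq\frac{|\rho_\sigma-\widehat p_\sigma|}\eta+\log\Big(1+\frac\eta{\widehat p_\sigma}\Big).
\]
The integral of the first term on the right tends to zero by Lemma \ref{global} b). By the $L^2$ bound in \eqref{phat}, the integral of the second tends to zero with $\eta$, uniformly in $\sigma$. Hence $\int_0^\pi\log^+(\rho_\sigma/\widehat p_\sigma)\,d\theta\to0$. On the other hand, \eqref{riemann}, \eqref{outer}, and \eqref{reference} give
\[
\frac1\pi\int_0^\pi\log\frac{\rho_\sigma}{\widehat p_\sigma}\,d\theta=\int\log w\,d\omega-\log\frac{E_\sigma(\mu)}{E_\sigma(\omega)}+o(1).
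\]
By \eqref{upper}, the lower limit of this expression is nonnegative. So the integral of the negative part tends to zero too, and
\[
\int_0^\pi\big|\log p_\sigma(\theta)+\log w(-\cos\theta)-\log\widehat p_\sigma(\theta)\big|\,d\theta\to0 .
\]
We substitute this in \eqref{outer} and apply \eqref{riemann} with $\Phi(t)=\sqrt{z^2-1}/(z-t)$. The result is \eqref{main}. The convergence is locally uniform, because these functions $\Phi$ form a compact subset of $C(\Delta)$ when $z$ ranges over a compact subset of $\overline{\C}\setminus\Delta$. Formula \eqref{norm} is the case $z=\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
Write $x=-\cos\theta$ with $0<\theta<\pi$. Then $\theta$ is a Lebesgue point of $\alpha$, $\alpha'(\theta)=\pi\mu'(x)\sin\theta$, and $\delta=(1+o(1))\,r_k\sin\theta$. The statements about the nodes and about $N\delta$ follow from Lemma \ref{blowup} and \eqref{inmeasure}.

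Let the multiplicities be even. By compactness it suffices to consider a subsequence along which $\sigma^{[k]}$ converges; we write $\m$ for the limit. The restrictions of $p_\sigma$ and $p_\m$ to $\R$ extend to entire functions, which we now denote by the same letters. Since $f_\m-ip_\m$ is real on $\R$, the function $f_\m$ is entire, and $e^{W_\m}=f_\m/p_\m$ is meromorphic.

Apply \eqref{quad} to the polynomial $(\Pi_\sigma(z)-\Pi_\sigma(t))/(t-z)$ in the variable $t$. This gives
\[
R(z):=\frac1{\Pi_\sigma(z)}\int\frac{\Pi_\sigma(t)\,d\mu(t)}{t-z}=\widehat\mu(z)+Q(z),
\]
where
\[
\widehat\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad Q(z)=\sum_{l,j}\frac{j!\,\lambda_{l,j}}{(z-x_l)^{j+1}} .
\]
We have $R(-\cos z)=f_\sigma(z)/(p_\sigma(z)\sin z)$. So Lemma \ref{blowup} gives $R(x_k+\delta\zeta)\to\pi\mu'(x)e^{W_\m(\zeta)}$ in $\C_+$. Put $a_\sigma=\Re\widehat\mu(x_k+i\delta)$. Since $|x-x_k|=O(\delta)$, Fatou's theorem shows that the Herglotz functions $\widehat\mu(x_k+\delta\zeta)-a_\sigma$ tend to $i\pi\mu'(x)$. Therefore
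\[
Q(x_k+\delta\zeta)+a_\sigma\to\pi\mu'(x)\big(e^{W_\m(\zeta)}-i\big)
\]
in $\C_+$ and, by symmetry, in the lower half-plane.

Take a small circle $|\zeta|=\varepsilon$, so that $0$ is the only limit node on or inside it. On this circle the left side is $O(1/|\Im\zeta|)$. Indeed, the rescaled $p_\sigma$ are bounded away from zero there, and the other functions involved form convergent sequences of Herglotz functions. Multiply by $(\zeta^2-\varepsilon^2)\zeta^j$, $j\geq0$, and integrate over the circle. Dominated convergence and descending induction on $j$ show that the principal parts at $\zeta=0$ converge. The same argument, applied to $f_\m/p_\m-i$, shows that these principal parts are continuous in $\m$. This proves the formula for $\lambda_{k,j}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
Define the blocks $\mathcal B(2)=(4)$ and $\mathcal B(4)=(2,4)$. Put $a_0=2$, and define $a_1,a_2,\dots$ recursively as the concatenation
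\[
(a_1,a_2,\dots)=\mathcal B(a_0)\,\mathcal B(a_1)\,\mathcal B(a_2)\cdots=(4,2,4,4,2,4,\dots).
\]
The entries of $\mathcal B(a)$ have sum $a+2$. Without the last entry, their sum is $a-2$.

We describe one stage of the construction. Let $K=[-1,b]$ with $-1<b<1$. Let $\omega_K$ be its equilibrium measure, $\kappa<1$ its capacity, and $G(z,x)$ the Green function of its complement, with $G(z)=G(z,\infty)$. Suppose that we are given a finite measure $\mu_0\geq\varepsilon\omega_K$ on $K$, a finite initial segment of multiplicities, and a number $L>0$. Fix $b'\in(b,1)$, an integer $J$ to be chosen below, and points $1>y_0>\dots>y_{J-1}>b'$. For large $n$, take $\sigma\in\{2,4\}^n$ that begins with the given segment and ends with $(a_{2J},\dots,a_1,a_0)$. Let $\sigma'$ be $\sigma$ without its last entry, and put
\[
\mu_1=\mu_0+\sum_{l=0}^{J-1}N^{a_l-1}e^{-NG(y_l)}\big(\delta_{y_l-1/N}+\delta_{y_l+1/N}\big).
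\]
The added mass tends to zero as $n\to\infty$. We claim that, for suitable $J$ and all large $n$,
\begin{equation}\label{stage}
E_{\sigma'}(\mu_1)>L\,E_\sigma(\mu_1).
\end{equation}

To bound $E_\sigma(\mu_1)$, place the last $J$ nodes at the points $y_l$, and take for the others the extremal nodes of $\prod_l|t-y_l|^{a_l}d\mu_0$. Apply Theorem \ref{strong} on $K$. By \eqref{main}, the atoms contribute $O(\kappa^N/N)$. By \eqref{norm}, for large $n$ we then have
\begin{equation}\label{EB}
E_\sigma(\mu_1)\leq C_0\,\kappa^N\exp\sum_la_lG(y_l),
\end{equation}
where $C_0$ does not depend on $J$. Choose $J$ so that $\varepsilon e^{JG(b')}>LC_0$. Then choose $\eta>0$ so small that the intervals $X_l=(y_l-\eta,y_l+\eta)$ are disjoint and lie in $(b',1)$, and
\begin{equation}\label{eta}
\sum_l(a_l+2)\,G(y_l-\eta)\geq\sum_la_lG(y_l)+JG(b').
\end{equation}

Let $x_k$ be the nodes for $\sigma'$ and $\mu_1$, and put $v=\log P_{\sigma'}-(N-2)(\log\kappa+G)$. Then $\int v\,d\omega_K=\sum m_kG(x_k)\geq0$. By Jensen's inequality,
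\begin{equation}\label{EA}
E_{\sigma'}(\mu_1)\geq\varepsilon\kappa^{N-2}\int e^v\,d\omega_K\geq\varepsilon\kappa^N\exp\sum_km_kG(x_k).
\end{equation}
Suppose that \eqref{stage} fails for arbitrarily large $n$, and consider only these $n$. Then $E_{\sigma'}(\mu_1)=O(\kappa^N)$. So $\|v\|_{L^1(\omega_K)}$ and $\sum m_kG(x_k)$ are bounded. Off $K$, the function $v$ is the harmonic extension of its values on $K$ minus $\sum_{x_k\notin K}m_kG(\cdot,x_k)$. For $y=y_l\pm1/N$, we have $G(y,x)=O(G(x))$ when $x\in(b,1)\setminus X_l$, and $G(y,x)=-\log|y-x|+O(G(x))$ when $x\in X_l$. Hence
\[
v(y)=\sum_{x_k\in X_l}m_k\log|y-x_k|+O(1).
\]
If $X_l$ contained at most one node, with total multiplicity at most $a_l-2$, then $v\geq(2-a_l)\log N-O(1)$ at one of the two atoms in $X_l$. That atom would contribute at least a constant times $N\kappa^N$ to $E_{\sigma'}(\mu_1)$. This is impossible for large $n$.

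Read from right to left, the multiplicities of $\sigma'$ begin with $\mathcal B(a_0)\cdots\mathcal B(a_{J-1})$. We show by induction on $l$ that all the nodes of the block $\mathcal B(a_l)$ lie to the right of $y_l-\eta$. The nodes of the earlier blocks lie to the right of $X_l$. If the last node of $\mathcal B(a_l)$ were at most $y_l-\eta$, then $X_l$ would contain at most one node, with total multiplicity at most $a_l-2$. We have just excluded this. Consequently $\sum m_kG(x_k)\geq\sum(a_l+2)G(y_l-\eta)$. Now \eqref{EB}, \eqref{eta}, and \eqref{EA} give \eqref{stage}, a contradiction. The claim is proved.

We iterate this stage with $L\to\infty$. At the next stage we take a larger interval $K'=[-1,b'']$, $b''<1$, that contains all the atoms. We replace $\mu_0$ by $\mu_1+\varepsilon'\omega_{K'}$ and take $\sigma$ as the initial segment. We let the right endpoints tend to $1$. For a fixed vector, $E_\sigma$ is continuous in total variation. So we can make the successive additions small enough that their sum is finite and each inequality \eqref{stage} persists for the limit measure. This measure has $w>0$ a.e.\ on $\Delta$.
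\end{proof}

We close with a comment on the hypotheses. The bound on the multiplicities cannot be removed from Theorem \ref{relative}. Take $\mu=\omega$ and let $\sigma$ consist of $n$ entries equal to $2n$, so that $\nu_\sigma$ is proportional to $T_n^{2n}\,d\omega$. The sets $X_n=\{t\in\Delta:T_n(t)^{2n}\geq1/n\}$ satisfy $\omega(X_n)\to0$ and $\nu_\sigma(X_n)\to1$. Choose a subsequence with $\omega(\bigcup X_n)<1/2$, and let $g=1/2$ on this union and $g=1$ elsewhere. Along the subsequence $E_\sigma(g\omega)/E_\sigma(\omega)\leq1/2+o(1)$, while $1/S(g;\infty)>2^{-1/2}$. The proof of Theorem \ref{counter} uses an aperiodic sequence. We do not know whether \eqref{ratio} holds for all periodic multiplicities under the sole assumption that $w>0$ a.e.

\end{document}
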